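\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\barotimes}{\mathbin{\overline{\otimes}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\op}{\mathrm{op}}

\title[Graph products with generic states]{Graph products of II$_1$-factors with generic states remember the graph}
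\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for a generic faithful normal state on the hyperfinite II$_1$-factor, or on any other II$_1$-factor with separable predual, the graph product remembers every countable graph, apart from the vertices that are adjacent to all others. For graphs without such vertices and without infinite cliques, we completely classify graph products of arbitrary II$_1$-factors carrying a generic family of states: the graph, the vertex factors and their states are all recovered, with no amplification. As an application of the method, the tracial graph product $R_\Gamma$ together with a single outer automorphism class remembers the graph. The proof uses the small subgroups of the closure of the modular group.
\end{abstract}

\maketitle

\section{Introduction}

The graph product of M\l{}otkowski \cite{Ml} and of Caspers and Fima \cite{CF} starts from a simple graph $\Gamma$ and, at each vertex, a von Neumann algebra with a faithful normal state. In the resulting algebra adjacent vertex algebras commute and non-adjacent ones are free. The basic rigidity problem is to recover the graph and the vertex algebras from the product. For special classes of non-amenable II$_1$-factors and suitable graphs this was done by Chifan, Davis and Drimbe \cite{CDD}, by Borst, Caspers and Chen \cite{BCC}, and by Drimbe and Vaes \cite{DV}.

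Caspers and Chen \cite{CC} asked whether the graph can be recovered when every vertex carries the hyperfinite II$_1$-factor $R$. They proved that, among H-rigid graphs, the tracial graph product $R_\Gamma$ determines the internal graph of $\Gamma$. Horbez and Ioana \cite{HI} proved that it determines $\Gamma$ among finite transvection-free graphs. They also recovered arbitrary vertex II$_1$-factors over finite graphs of girth at least $5$ and minimal degree at least $2$. All these results use traces, and all of them restrict the graph. For $R_\Gamma$ restrictions are unavoidable. Replacing a vertex by two adjacent copies does not change $R_\Gamma$, and $R_{K_{3,3}}\simeq R_{K_{2,5}}$ \cite{CC}. By the recent isomorphism of the free group factors \cite{OAI}, all edgeless graphs with at least two vertices give the same factor as well.

We show that these obstructions disappear after an arbitrarily small perturbation of the trace. Let $P$ be any II$_1$-factor with separable predual, for instance $R$. Write $P^\phi_\Gamma$ for the graph product of copies of $(P,\phi)$. Call a vertex \emph{universal} if it is adjacent to all other vertices, and let $\Gamma^\circ$ be $\Gamma$ with the universal vertices removed. We exhibit a comeager set of states $\phi$, the \emph{Kronecker states}, such that for \emph{all} countable graphs
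\[
P^\phi_\Gamma\simeq P^\phi_\Lambda\quad\Longrightarrow\quad\Gamma^\circ\simeq\Lambda^\circ
\]
(Corollary \ref{cor:graph}). Twins, transvections, squares, infinite degrees and infinite cliques are allowed. Universal vertices cannot be counted, since $R\barotimes R\simeq R$. In particular we obtain a complete classification of the factors $R^\phi_\Gamma$ over locally finite graphs (Corollary \ref{cor:R}).

Our second result recovers the vertex algebras too. Take any countable family of II$_1$-factors with separable predual and a generic family of states on them, and use these to label two graphs that have no universal vertices and no infinite cliques. Then $M_\Gamma\simeq N_\Lambda$ if and only if there is a graph isomorphism $\alpha:\Gamma\to\Lambda$ with
\[
(M_v,\varphi_v)\simeq(N_{\alpha(v)},\psi_{\alpha(v)})\qquad\text{for all }v\in\Gamma
\]
(Corollary \ref{cor:labels}). Nothing like solidity, primeness or free indecomposability is assumed. This should be compared with the Kurosh type theorem of Houdayer and Ueda \cite{HU} for edgeless graphs, which allows all states but restricts the factors.

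When $\Gamma$ is not complete our factors are of type III$_1$ \cite{Ue,CJN}, and we do not classify the tracial factors $R_\Gamma$ themselves. In the tracial setting the same proof shows that $R_\Gamma$, together with the outer class of one automorphism, determines $\Gamma^\circ$ (Corollary \ref{cor:trace}). We also stress that genericity is a joint condition on the states of the two graph products being compared.

The proof starts from Connes' theorem that the modular group is canonical modulo inner automorphisms. For a Kronecker state with density $h$, the closure of the modular group contains every automorphism that conjugates each vertex algebra by a given unitary function of $h$. We thus have a canonical outer action of the unitary group of an algebra $L^\infty(X)$. This group has arbitrarily small subgroups, and on those the inner ambiguity can be removed. The spectral subspace of degree one then matches the densities in one graph product decomposition with those in the other.

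Several ingredients have precedents. The topology induced by the modular group is Connes' $\tau$-invariant \cite{Co}, which Shlyakhtenko \cite{Sh} exploited for free Araki--Woods factors. Classifying type III factors through unitary conjugacy of states is the strategy of Houdayer, Shlyakhtenko and Vaes \cite{HSV}. The combination of spectral gap and convexity is due to Popa \cite{Po}. The degree one subspace is suggested by Solecki's description of the representations of $L^0(\mu,\mathbb T)$ \cite{So}, and our category argument parallels one of Melleray and Tsankov \cite{MT}. The proofs below use only standard von Neumann algebra theory and the construction in \cite{CF}.

\section{Preliminaries}

Our general reference is \cite{Ta}. All von Neumann algebras have separable predual, and masa means maximal abelian $*$-subalgebra. We view the standard form $L^2(M)$ as an $M$-$M$-bimodule and write $y^\op$ for right multiplication by $y$. A faithful normal state $\varphi$ has a canonical vector $\xi_\varphi$, and $a\xi_\varphi=\xi_\varphi a$ for $a$ in the centralizer of $\varphi$. Bimodules are normal, and square brackets denote closed linear spans. The \emph{left support} of a subset of $M$ is the supremum of the left supports of its elements.

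\subsection{Simple graphs}
Graphs are simple and countable, and subsets are regarded as induced subgraphs. The set of neighbors of $v$ is $\Link(v)$, and $\Star(v)=\{v\}\cup\Link(v)$. For $S\subseteq\Gamma$ put $\Link(S)=\bigcap_{v\in S}\Link(v)$, with $\Link(\varnothing)=\Gamma$. A \textbf{clique} is a complete subgraph. If $K$ is a maximal clique, then $\Link(K)=\varnothing$ and $\bigcap_{v\in K}\Star(v)=K$.

A vertex $v$ is \textbf{universal} if $\Star(v)=\Gamma$, and $\Gamma^\circ$ is the subgraph of non-universal vertices. Every finite subset of $\Gamma^\circ$ lies in a finite subgraph $F$ with $F=F^\circ$: add one non-neighbor for each of its vertices.

\subsection{Graph products}
We recall the following from \cite{CF}. Let $(M_\Gamma,\varphi)$ be the graph product of $(M_v,\varphi_v)_{v\in\Gamma}$. Put $H_v=L^2(M_v)$, $\xi_v=\xi_{\varphi_v}$ and $H_v^\circ=H_v\ominus\mathbb C\xi_v$. Two words in the vertices are equivalent if they differ by swaps of consecutive adjacent letters. A word is reduced if no equivalent word has two equal consecutive letters. Then
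\[
H:=L^2(M_\Gamma)=\mathbb C\xi_\varphi\oplus\bigoplus H^\circ_{v_1}\otimes\dots\otimes H^\circ_{v_n},
\]
with one summand for each class of non-empty reduced words. A \emph{reduced operator} is a product $x_1\cdots x_n$ with $v_1\cdots v_n$ reduced and $x_i\in M_{v_i}\cap\ker\varphi$. It maps $\xi_\varphi$ to $x_1\xi_{v_1}\otimes\dots\otimes x_n\xi_{v_n}$. The reduced operators and $1$ span a strongly dense $*$-subalgebra. The left and right actions of $M_v$ create, modify or remove a letter $v$ at the left and right end of a word respectively.

For $S\subseteq\Gamma$ there is a $\varphi$-preserving conditional expectation $E_S$ onto $M_S$. It induces the projection $Q_S$ onto the sum $H_S$ of the summands with all letters in $S$. Hence $\bigcap_iM_{S_i}=M_{\bigcap_iS_i}$. State-preserving automorphisms of the vertex algebras extend jointly to a state-preserving automorphism of $M_\Gamma$. The modular group $\sigma^\varphi$ restricts to $\sigma^{\varphi_v}$ on $M_v$.

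Let $H^{(v)}$ be the sum of the summands, including $\mathbb C\xi_\varphi$, whose word is not equivalent to one starting with $v$. Put $Z_v=H^{(v)}\ominus H_{\Link(v)}$. The map $x\xi_v\otimes\eta\mapsto x\eta$ identifies $H_v\otimes H^{(v)}$ with $H$, and the left action of $M_v$ is on the first leg.

\begin{lemma}\label{lem:legs}
The left action of $M_{\Link(v)}$ and the right action of $M_{\Gamma\setminus\{v\}}$ are on the second leg of $H_v\otimes H^{(v)}$. On $H_v\otimes Z_v=H\ominus H_{\Star(v)}$ the right action of $M_v$ is on the second leg as well.
\end{lemma}

\begin{proof}
These actions commute with the left action of $M_v$. So it suffices to see that they preserve $H^{(v)}$, respectively $Z_v$. Whether a word can start with $v$ is unaffected by adding or removing an initial letter in $\Link(v)$, or a final letter other than $v$. The words of $Z_v$ are those that cannot start with $v$ and contain a letter outside $\Star(v)$. This property is unaffected by adding or removing a final $v$.
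\end{proof}

We will often use that $a_n\otimes b_n\to0$ weakly whenever $a_n\to0$ weakly and both sequences of operators are bounded.

\section{Kronecker states and marked factors}

\begin{definition}
A probability measure $\mu$ on $(0,\infty)$ without atoms is a \textbf{Kronecker measure} if the functions $x\mapsto x^{it}$, $t\in\mathbb R$, are $\|\cdot\|_2$-dense in the unitary group of $L^\infty(\mu)$. A faithful normal state $\phi=\tau(h\,\cdot)$ on a II$_1$-factor is \textbf{$\mu$-admissible} if $h$ generates a masa and the distribution of $h$ with respect to $\tau$ is absolutely continuous with respect to $\mu$. It is a \textbf{Kronecker state} if $h$ generates a masa and its distribution is a Kronecker measure.
\end{definition}

\begin{proposition}\label{prop:generic}
Let $(P_i)$ be a countable family of II$_1$-factors. Let $\mathcal S_i$ be the space of faithful normal states on $P_i$ with the norm topology. For a comeager set of $(\phi_i)$ in the Polish space $\prod_i\mathcal S_i$, there is a Kronecker measure $\mu$ such that every $\phi_i$ is $\mu$-admissible. On a single II$_1$-factor the Kronecker states are comeager.
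\end{proposition}

\begin{proof}
Identify a normal state with its density $h\in L^1(P_i)$. By the resolvent identity, $a=(1+h)^{-1}$ depends $\|\cdot\|_2$-continuously on $h$. Faithfulness is the $G_\delta$ condition $\inf_n\tau(a^n)=0$, so $\mathcal S_i$ is Polish. On $\mathcal S_i$ the distribution $\mu_h$ of $h$ depends weakly continuously on $h$.

Put $A=W^*(a)$. For $x\in P_i$ we have
\[
\|E_{A'\cap P_i}(x)\|_2^2+\|x-E_A(x)\|_2^2\ge\|x\|_2^2,
\]
and $A$ is a masa exactly when equality holds on a countable $\|\cdot\|_2$-dense set. The first norm is the infimum of the norms of the convex combinations of the $e^{ita}xe^{-ita}$. The second is the infimum of $\|x-f(a)\|_2$ over polynomials $f$. Both are upper semicontinuous in $h$, so generating a masa is a $G_\delta$ condition. It is also dense. Indeed, choose a masa with which $h$ is affiliated, approximate $h$ in it by a simple function, add a small positive generator of the masa, and normalize.

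Fix weights $m_i>0$ of sum $1$ and put $\mu=\sum_im_i\mu_{h_i}$. For a continuous $g:(0,\infty)\to\mathbb T$ and $\varepsilon>0$, the set
\[
O_{g,\varepsilon}=\Bigl\{(h_i):\int|x^{it}-g(x)|^2\,d\mu(x)<\varepsilon\text{ for some }t\in\mathbb R\Bigr\}
\]
is open. To see that it is dense, we may disregard all but finitely many indices, as the others have small total weight. Approximate each remaining $h_i$ by a density with finitely many, but at least two, eigenvalues $\lambda_{ij}>0$. With the spectral projections fixed, $(\lambda_{ij})$ varies in a product of open simplices. A non-trivial integer combination of the $\log\lambda_{ij}$ is real analytic and unbounded there, so its zero set is nowhere dense. After a small perturbation the $\log\lambda_{ij}$ are therefore rationally independent. Kronecker's approximation theorem now gives a $t$ with $\lambda_{ij}^{it}$ as close as we like to $g(\lambda_{ij})$ for all indices.

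Finally, intersect the sets $O_{g,1/n}$, with $g$ in a countable set that is dense for locally uniform convergence. Continuous unimodular functions are dense in the unitary group of $L^\infty(\mu)$. Masas of II$_1$-factors are diffuse, so $\mu$ has no atoms when all $h_i$ generate masas. Thus $\mu$ is generically a Kronecker measure.
\end{proof}

We now isolate the structure used in the proofs. Fix a standard probability space $(X,\mu)$ without atoms. Put $\cA=L^\infty(X,\mu)$, and let $\G$ be its unitary group with the $\|\cdot\|_2$-topology. Note that $\G$ contains weakly null sequences. For a projection $e\in\cA$ put
\[
\G_e=\{g\in\G: g(1-e)=1-e\}.
\]
This subgroup lies in any given neighborhood of $1$ once $\mu(e)$ is small enough.

\begin{definition}
A \textbf{marked factor} is a II$_1$-factor $M_v$ with a faithful normal state $\varphi_v$ and a unital normal $*$-homomorphism $\cA\ni f\mapsto f_v\in M_v$, whose image $A_v$ is a masa contained in the centralizer of $\varphi_v$. We write $(1-c_v)\cA$ for the kernel, where $c_v$ is a projection. The marking is \textbf{faithful} if $c_v=1$.
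\end{definition}

On a graph product $M=M_\Gamma$ of marked factors, $\G$ has a continuous $\varphi$-preserving action $\beta$ given by
\[
\beta_g|_{M_v}=\Ad(g_v),\qquad v\in\Gamma.
\]
It fixes every $A_v$ pointwise. We write $A_S=\bigvee_{v\in S}A_v$, and $f_K=\prod_{v\in K}f_v$ for a finite clique $K$.

\begin{example}\label{ex:modular}
Let $\mu$ be a Kronecker measure and let every $\varphi_v=\tau(h_v\,\cdot)$ be $\mu$-admissible. Then $f_v=f(h_v)$ is a marking, and $\sigma_t^\varphi=\beta_g$ for $g(x)=x^{it}$. So the modular group is the restriction of $\beta$ to a dense subgroup of $\G$.
\end{example}

The next three lemmas concern a graph product $M=M_\Gamma$ of marked factors. The first two are variants of familiar computations of relative commutants and central sequences, compare \cite{CdSH}.

\begin{lemma}\label{lem:comm}
Let $y\in M$ satisfy $f_vy=yf_{v'}$ for all $f\in\cA$. If $v\ne v'$, then $y=0$. If $v=v'$, then $y\in A_v\barotimes M_{\Link(v)}$. Consequently every $M_S$ is a factor, and the center of $A_v'\cap M$ is $A_v$.
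\end{lemma}

\begin{proof}
The vector $\xi=y\xi_\varphi$ satisfies $\|\xi\|^2=\langle g_v\xi,\xi g_{v'}\rangle$ for $g\in\G$. Let $g\to0$ weakly and use Lemma \ref{lem:legs}. If $v\ne v'$ we get $\xi=0$. If $v=v'$, the same argument applies to the component of $\xi$ in $H\ominus H_{\Star(v)}$. So $y\in M_v\barotimes M_{\Link(v)}$, and the claim follows because $A_v$ is a masa. It follows that a central element of $M_S$ lies in $\bigcap_{v\in S}M_{S\cap\Link(v)}=\mathbb C$. The last assertion is now clear.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $F\subseteq\Gamma$ be finite with $F=F^\circ$. Let $\xi_n\in H$ be unit vectors with $\|a\xi_n-\xi_na\|\to0$ for all $a\in A_v$ and $v\in F$. Then $\|\xi_n-Q_{\Link(F)}\xi_n\|\to0$. In particular
\[
A_F'\cap M=M_F'\cap M=M_{\Link(F)}.
\]
\end{lemma}

\begin{proof}
Let $v\in F$, and choose a unitary $a\in A_v$ with $\varphi(a^k)=0$ for all $k\neq0$. By Lemma \ref{lem:legs}, the spaces $a^kZ_va^{-k}=a^k\xi_v\otimes Z_v$, $k\in\mathbb Z$, are mutually orthogonal. The components of $\xi_n$ in any $m$ of them have asymptotically equal norms, which are therefore asymptotically at most $m^{-1/2}$. Hence the component of $\xi_n$ in $Z_v$ tends to $0$.

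Let $v,v'\in F$ be distinct and non-adjacent. A word that can start with $v$ belongs to $Z_{v'}$, and vice versa. A word that can start with neither belongs to $Z_v$ or to $Z_{v'}$, unless all its letters lie in $\Link(\{v,v'\})$. So $\|\xi_n-Q_{\Link(\{v,v'\})}\xi_n\|\to0$. These pairs cover $F$, which proves the first claim. For the second, apply it to $u\xi_\varphi$ with $u$ a unitary of $A_F'\cap M$.
\end{proof}

\begin{lemma}\label{lem:twisted}
Let $L,L'$ be finite maximal cliques of $\Gamma$. Suppose that $0\ne y\in M$ satisfies $\beta_g(y)=g_Lyg_{L'}^*$ for all $g\in\G$. Then $L=L'$ and $y\in M_L$.
\end{lemma}

\begin{proof}
Let $U_g$ be the canonical implementation of $\beta_g$. The vector $y\xi_\varphi$ is fixed by the unitaries $\rho_g\xi=g_L^*(U_g\xi)g_{L'}$. Fix $v\in L$. On $H_v\otimes H^{(v)}$, the operator $U_g$ is a tensor product with first leg $\xi\mapsto g_v\xi g_v^*$. If $v\notin L'$, Lemma \ref{lem:legs} shows that $\rho_g$ is a tensor product of unitaries with first leg $\xi\mapsto\xi g_v^*$. Letting $g\to0$ weakly gives $y=0$, a contradiction. Hence $L\subseteq L'$, and $L=L'$ by maximality. Now the same argument applies on $H_v\otimes Z_v$ and gives $y\in M_{\Star(v)}$. Intersect over $v\in L$.
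\end{proof}

\section{Main theorems}

Throughout this section $(M_\Gamma,\varphi)$ and $(N_\Lambda,\psi)$ are graph products of factors marked by the same algebra $\cA$. Their masas are $A_v\subseteq M_v$ and $B_w\subseteq N_w$, and their actions of $\G$ are $\beta$ and $\beta'$.

\subsection{Covariant bimodules}
Let $S\subseteq\Gamma$ and $T\subseteq\Lambda$, and let $\cH$ be an $M_S$-$N_T$-bimodule. For $v\in S$ and $w\in T$, let $P_{vw}$ be the projection onto
\[
\{\xi\in\cH:f_v\xi=\xi f_w\text{ for all }f\in\cA\}.
\]
If $(\cP_n)$ is a refining sequence of finite Borel partitions of $X$ that separates points, then
\begin{equation}\label{eq:P}
P_{vw}=\lim_n\sum_{p\in\cP_n}p_v\,p_w^\op
\end{equation}
as a decreasing limit of projections.

\begin{definition}
Let $e\in\cA$ be a projection. The bimodule $\cH$ is \textbf{$e$-covariant} if it carries a strongly continuous unitary representation $\pi$ of $\G_e$ such that
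\[
\pi_g(x\xi y)=\beta_g(x)\,\pi_g(\xi)\,\beta'_g(y)\qquad\text{and}\qquad\cH=[\cH^\fix N_T].
\]
Here $\cH^\fix$ is the space of $\pi$-invariant vectors.
\end{definition}

Note that $\pi$ commutes with $A_v$, with $B_w^\op$ and with $P_{vw}$. The next proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
Let $\cH$ be an $e$-covariant $M_S$-$N_T$-bimodule, and let $v\in S$ satisfy $e_v\ne1$. Then
\[
e_v\cH=\bigl[(e_vP_{vw}\cH^\fix)N_T:w\in T\bigr].
\]
\end{proposition}

\begin{proof}
Call the right hand side $\mathcal K$. Clearly $\mathcal K\subseteq e_v\cH$. Regard $e$ as a Borel set, and let $(\cP_n)$ be a refining sequence of finite Borel partitions of $e$ that separates points. We discard null cells. The elements of $\G_e$ that are constant on each cell of $\cP_n$ form a torus $\mathbb T_n$. Write $g(p)$ for the value of $g$ on $p$, and put
\[
\Theta_n\xi=\sum_{p\in\cP_n}p_v\int_{\mathbb T_n}\overline{g(p)}\,\pi_g\xi\,dg .
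\]
Since $A_v$ commutes with $\pi$, this is an orthogonal projection.

\medskip\noindent\textbf{Claim.} For every $\xi\in\cH$, the sequence $\Theta_n\xi$ converges to an element of $\mathcal K$.

\medskip
Assume the claim. Let $x\in e_vM_v(1-e_v)$ and $\zeta\in\cH^\fix$. Then $\pi_g(x\zeta)=g_vx\zeta$, so $\Theta_n(x\zeta)=x\zeta$ for all $n$, and $x\zeta\in\mathcal K$. Hence $x\cH\subseteq[x\cH^\fix N_T]\subseteq\mathcal K$. As $M_v$ is a factor and $e_v\neq1$, the left support of $e_vM_v(1-e_v)$ is $e_v$. This gives $e_v\cH\subseteq\mathcal K$.

\emph{Proof of the claim.} Let $E_{B_w}$ be the $\psi_w$-preserving expectation of $N_w$ onto $B_w$. Call an element of $N_w\cap\ker\psi$ \emph{neutral} if it lies in $B_we_w+(1-e_w)N_w(1-e_w)$. Call it \emph{charged} if it lies in one of the spaces
\[
e_wN_w(1-e_w),\qquad(1-e_w)N_we_w,\qquad e_wN_we_w\cap\ker E_{B_w}.
\]
Neutral elements are fixed by $\G_e$, charged elements are annihilated by $E_{B_w}$, and together they span $N_w\cap\ker\psi$. It therefore suffices to treat $\xi=\zeta y$, where $\zeta\in\cH^\fix$ and $y=y_1\cdots y_m$, $m\ge0$, is a non-zero reduced operator whose letters $y_j\in N_{w_j}$ are neutral or charged. Let $J$ be the set of charged positions.

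Suppose first that $J=\{j\}$ and $y_j\in e_wN_w(1-e_w)$, where $w=w_j$. Write $y=ay_jb$. Then $\zeta a\in\cH^\fix$ and
\[
\Theta_n(\zeta y)=\sum_{p\in\cP_n}(p_v\zeta ap_w)y_jb\longrightarrow\bigl(e_vP_{vw}(\zeta a)\bigr)y_jb\in\mathcal K.
\]

In all other cases we show that $\Theta_n(\zeta y)\to0$. Put
\[
y^{(p)}=\int_{\mathbb T_n}\overline{g(p)}\,\beta'_g(y)\,dg,\qquad d_n=\sum_{p\in\cP_n}y^{(p)}y^{(p)*}.
\]
Then $\|\Theta_n(\zeta y)\|^2\le\langle\zeta d_n,\zeta\rangle$, and $0\le d_n\le\|y\|^2$ by Bessel's inequality. Since $\psi$ is faithful and normal, it is enough to prove that $\psi(d_n)\to0$.

For $j\in J$, let $\nu_j$ be the spectral measure on $X\times X$ of the vector $\xi_\psi y_j$ for the left and right actions of $B_{w_j}$. Thus
\[
\nu_j(q\times r)=\|\xi_\psi\,q_{w_j}y_jr_{w_j}\|^2.
\]
Its marginals are absolutely continuous with respect to $\mu$, so they have no atoms. Moreover $\nu_j$ gives no mass to the diagonal. Indeed, along refining partitions of $X$ that separate points, every weak cluster point of $\sum_qq_{w_j}y_jq_{w_j}$ lies in $B_{w_j}'\cap N_{w_j}=B_{w_j}$ and is annihilated by $E_{B_{w_j}}$, hence is $0$. Put $\nu=\bigotimes_{j\in J}\nu_j$. We conclude that the coordinates of $\nu$-almost every point $(s_j,t_j)_{j\in J}$ are pairwise distinct.

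Expand each charged letter as $y_j=\sum_{q,r}q_{w_j}y_jr_{w_j}$, with $q,r\in\cP_n\cup\{1-e\}$. This writes $y$ as a sum of reduced operators that are orthogonal for the inner product $\psi(ab^*)$. The term indexed by $(q_j,r_j)_{j\in J}$ is an eigenvector of $\mathbb T_n$ with character $\prod_jg(q_j)\overline{g(r_j)}$. Therefore
\[
\psi(d_n)=\nu(\Omega_n)\prod_{j\notin J}\psi(y_jy_j^*),
\]
where $\Omega_n$ is the set of points for which $g\mapsto\prod_jg(s_j)\overline{g(t_j)}$ is one of the characters $g\mapsto g(p)$, $p\in\cP_n$.

For almost every point, the coordinates lying in $e$ are in distinct cells of $\cP_n$ when $n$ is large. The point then belongs to $\Omega_n$ only if exactly one coordinate lies in $e$ and it is one of the $s_j$. For the three kinds of charged letter, the coordinates in $e$ are respectively $s_j$ only, $t_j$ only, and both. So this happens only in the case already treated. By dominated convergence $\nu(\Omega_n)\to0$.
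\end{proof}

\begin{lemma}\label{lem:descent}
In the situation of Proposition \ref{prop:key}, let $w\in T$. Then $e_vP_{vw}\cH$ is an $e$-covariant $M_{S\cap\Link(v)}$-$N_{T\cap\Link(w)}$-bimodule.
\end{lemma}

\begin{proof}
The projection $e_vP_{vw}$ commutes with $\pi$ and with the two smaller algebras. So we only need to show that the invariant vectors generate. By Proposition \ref{prop:key}, the space is spanned by the vectors $P_{vw}(\zeta y)$ with $w'\in T$, $\zeta\in e_vP_{vw'}\cH^\fix$ and $y\in N_T$. By \eqref{eq:P}, $P_{vw}(\zeta y)=\zeta y'$, where $y'$ is a weak cluster point of the bounded sequence $\sum_{p\in\cP_n}p_{w'}yp_w$. We have $f_{w'}y'=y'f_w$ for all $f\in\cA$. By Lemma \ref{lem:comm}, either $y'=0$, or $w'=w$ and $y'\in B_w\barotimes N_{T\cap\Link(w)}$. In the latter case $\zeta B_w$ consists of invariant vectors of $e_vP_{vw}\cH$, which finishes the proof.
\end{proof}

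\subsection{Recovering the graph}

\begin{definition}
An isomorphism $\theta:M_\Gamma\to N_\Lambda$ is \textbf{compatible} if the subgroup
\[
D=\{g\in\G:\theta\beta_g\theta^{-1}\text{ and }\beta'_g\text{ differ by an inner automorphism}\}
\]
is dense in $\G$. It is not required to preserve the states.
\end{definition}

If both graph products are as in Example \ref{ex:modular} for the same $\mu$, then \emph{every} isomorphism is compatible, by Connes' cocycle theorem \cite[Theorem VIII.3.3]{Ta}.

Until the end of Section \ref{sec:vertex} we identify $M:=M_\Gamma=N_\Lambda$ through a compatible isomorphism, and put $H=L^2(M)$. The situation is symmetric in $\Gamma$ and $\Lambda$. For $g\in D$ choose a unitary $u_g\in M$ with $\beta_g=\Ad(u_g)\circ\beta'_g$. Put $V_g=u_gU'_g$, where $U'_g$ is the canonical implementation of $\beta'_g$. Then, for $x,y\in M$,
\begin{equation}\label{eq:V}
V_g\,xy^\op\,V_g^*=\beta_g(x)\beta'_g(y)^\op,\qquad V_g(x\xi_\psi)=u_g\beta'_g(x)\xi_\psi.
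\end{equation}

\begin{proposition}\label{prop:untwist}
Let $F\subseteq\Gamma$ be finite and non-empty with $F=F^\circ$, and let $\cB=M_F\vee M^\op\subseteq B(H)$. There is a $\delta>0$ such that the following hold for every projection $e\in\cA$ with $\mu(e)<\delta$.
\begin{enumerate}
\item $e_v\ne1$ for all $v\in F$.
\item For $g\in\G_e$, the formula $\gamma_g(xy^\op)=\beta_g(x)\beta'_g(y)^\op$ defines an automorphism of $\cB$.
\item $\cB$ has a faithful normal representation on a Hilbert space $\cH$ which makes $\cH$ an $e$-covariant $M_F$-$N_\Lambda$-bimodule, with $\pi_g$ implementing $\gamma_g$.
\end{enumerate}
\end{proposition}

Once $F$ is fixed, we call such projections $e$ \emph{small}.

\begin{proof}
By Lemma \ref{lem:gap}, $\cB'=M_{\Link(F)}$ and $\cB=A_F\vee M^\op$. In particular $\cB$ is a factor. Let $\cC_0$ be the span of the $xy^\op$ with $x\in M_F$ and $y\in M$, and let $\cC$ be its norm closure. If $g_n\in D$ converge to $g\in\G$, then \eqref{eq:V} shows that $V_{g_n}TV_{g_n}^*$ converges strongly for $T\in\cC_0$, with limit given by the formula in (2). So $\gamma_g$ is well defined and contractive on $\cC_0$ for every $g\in\G$. We obtain an action $\gamma$ of $\G$ by automorphisms of $\cC$.

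Let $\omega$ be the vector state of $\xi_\psi$ on $\cB$. We claim that
\begin{equation}\label{eq:norm}
\|\omega\circ\gamma_{g_n}^{-1}-\omega\|\to0\qquad\text{whenever }g_n\in D,\ g_n\to1.
\end{equation}
Write $u_n=u_{g_n}$. By \eqref{eq:V}, $\omega\circ\gamma_{g_n}^{-1}$ is the vector state of $u_n\xi_\psi$. For $a\in A_F$ we have $u_n^*au_n=\beta'_{g_n}(a)$, because $\beta$ fixes $a$. Hence
\[
\|au_n\xi_\varphi-u_n\xi_\varphi a\|=\|(\beta'_{g_n}(a)-a)\xi_\varphi\|\to0.
\]
Put $b_n=E_{\Link(F)}(u_n)$, a contraction in $\cB'$. Lemma \ref{lem:gap} gives $(u_n-b_n)\xi_\varphi\to0$. So $u_n-b_n\to0$ strongly, and $\|u_n\xi_\psi-b_n\xi_\psi\|\to0$. The vector functional of $b_n\xi_\psi$ on $\cB$ is dominated by $\omega$, so its distance to $\omega$ is $1-\|b_n\xi_\psi\|^2$. This tends to $0$, proving \eqref{eq:norm}.

There is thus an open neighborhood $O$ of $1$ in $\G$ such that
\[
|\omega(\gamma_g(T))-\omega(T)|\le\tfrac12\|T\|,\qquad T\in\cC_0,
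\]
for $g\in O\cap D$. By continuity this holds for all $g\in O$. For such $g$, the identity and $\gamma_g$ are two representations of $\cC$ on $H$ that generate the factor $\cB$. They have vector states at distance less than $2$, so they are not disjoint. Being factorial, they are quasi-equivalent. This means that $\gamma_g$ extends to an automorphism of $\cB$. Choose $0<\delta<\min_{v\in F}\mu(c_v)$ so that $\mu(e)<\delta$ implies $\G_e\subseteq O$. Then (1) and (2) hold.

Let $\eta$ be the canonical vector of $\omega$ in the standard form of $\cB$. By the Powers--St\o rmer inequality, its $\G_e$-orbit lies within distance $2^{-1/2}$ of $\eta$. The vector of minimal norm in the closed convex hull of the orbit is therefore non-zero and invariant. So $\cB$ has a $\G_e$-invariant normal state. Let $(\cH,\zeta_0)$ be its GNS representation, which is faithful since $\cB$ is a factor. Define $\pi_g(T\zeta_0)=\gamma_g(T)\zeta_0$. This is continuous in $g$ for $T\in\cC_0$, so $\pi$ is strongly continuous. Finally $A_F\zeta_0\subseteq\cH^\fix$, and $[A_F\zeta_0M]=\cH$ because $\cB=A_F\vee M^\op$.
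\end{proof}

For $v\in\Gamma$ and $w\in\Lambda$ put
\[
I(v,w)=\{z\in M:f_vz=zf_w\text{ for all }f\in\cA\}.
\]
This space is weakly closed and stable under polar decomposition. The set of $f\in\cA$ with $f_vI(v,w)=0$, or equivalently $I(v,w)f_w=0$, is a weakly closed ideal. We write it as $(1-c_{vw})\cA$, with a projection $c_{vw}\le c_vc_w$. The definition of $c_{vw}$ is symmetric in the two graphs.

For $x\in M$, the weak cluster points of $\sum_{p\in\cP_n}p_vxp_w$ lie in $I(v,w)$. So \eqref{eq:P} gives, on $H$,
\begin{equation}\label{eq:range}
P_{vw}H=[I(v,w)\xi_\psi],\qquad P_{vw}=(c_{vw})_vP_{vw}.
\end{equation}
If $v\in F$, then $P_{vw}\in\cB$ by \eqref{eq:P}, and it acts on $\cH$ as the projection of the same name. In particular the second identity in \eqref{eq:range} holds on $\cH$.

\begin{lemma}\label{lem:c}
The following statements hold, and so do those obtained by exchanging $\Gamma$ and $\Lambda$.
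\begin{enumerate}
\item The left support of $I(v,w)$ is $(c_{vw})_v$.
\item If $w\ne w'$, then $c_{vw}c_{vw'}=0$.
\item If $v'\in\Link(v)$, $c_{vw}\ne0$ and $c_{v'w'}\ne0$, then $w'\in\Star(w)$.
\item If $v\in\Gamma^\circ$, then $\sum_{w\in\Lambda}c_{vw}=c_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $I(v,w)$ is a left module over $A_v'\cap M$, and $zz^*\in A_v'\cap M$ for $z\in I(v,w)$. So its left support is central in $A_v'\cap M$, and lies in $A_v$ by Lemma \ref{lem:comm}. It then equals $(c_{vw})_v$ by the definition of $c_{vw}$.

(2) If $z\in I(v,w)$ and $z'\in I(v,w')$, then $f_wz^*z'=z^*z'f_{w'}$ for all $f$. So $z^*z'=0$ by Lemma \ref{lem:comm}. Now use (1).

(3) Suppose that $w'\notin\Star(w)$. By a maximality argument there are partial isometries $z_i\in I(v,w)$ with $\sum_iz_iz_i^*=(c_{vw})_v$. Let $z'\in I(v',w')$ and put $\eta=\xi_\psi z'^*$, so that $g_{w'}\eta=\eta g_{v'}$ for $g\in\G$. Since $g_{v'}z_j\in I(v,w)$, we have
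\[
\|\eta z_j\|^2=\langle g_{w'}\eta z_j,\eta g_{v'}z_j\rangle=\sum_i\bigl\langle g_{w'}(\eta z_j),(\eta z_i)(z_i^*g_{v'}z_j)\bigr\rangle,
\]
and the series converges uniformly in $g$. The contraction $z_i^*g_{v'}z_j$ commutes with $B_w$, so it lies in $N_{\Star(w)}\subseteq N_{\Lambda\setminus\{w'\}}$. By Lemma \ref{lem:legs}, each term tends to $0$ as $g\to0$ weakly. Thus $z'^*z_j=0$ for all $z'$ and $j$. By (1), $(c_{v'w'})_{v'}(c_{vw})_v=0$. This is impossible in $M_{v'}\barotimes M_v$.

(4) Choose a finite $F=F^\circ$ containing $v$. If the equality fails, there is a non-zero small projection $e\le c_v$ orthogonal to all $c_{vw}$. Then $e_vP_{vw}=0$ for all $w$, by \eqref{eq:range}. Take $\cH$ from Proposition \ref{prop:untwist}. Proposition \ref{prop:key} gives $e_v\cH=0$, which contradicts faithfulness.
\end{proof}

\begin{theorem}\label{thm:graph}
Let $\Gamma,\Lambda$ be arbitrary countable graphs, and suppose that all markings are faithful. If there is a compatible isomorphism $M_\Gamma\to N_\Lambda$, then $\Gamma^\circ\simeq\Lambda^\circ$.
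\end{theorem}

\begin{proof}
Represent the countably many projections $c_{vw}$ by Borel sets. For $s\in X$ put $\alpha_s=\{(v,w):s\in c_{vw}\}$. Lemma \ref{lem:c} and its symmetric version give the following for almost every $s$. By (2), $\alpha_s$ is a bijection from a subset of $\Gamma$ onto a subset of $\Lambda$. By (4), its domain contains $\Gamma^\circ$ and its range contains $\Lambda^\circ$. By (3) and injectivity, $\alpha_s$ and its inverse preserve adjacency.

Fix such an $s$. A vertex $v\in\Gamma^\circ$ has a non-neighbor $v'\ne v$, which also lies in $\Gamma^\circ$. Then $\alpha_s(v)$ and $\alpha_s(v')$ are distinct and non-adjacent, so $\alpha_s(v)\in\Lambda^\circ$. By symmetry, $\alpha_s$ restricts to an isomorphism $\Gamma^\circ\to\Lambda^\circ$.
\end{proof}

\subsection{Recovering the vertex factors}\label{sec:vertex}
For a finite non-empty clique $K\subseteq\Gamma^\circ$ put
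\[
W_K=\prod_{v\in K}\{w\in\Lambda:c_{vw}\ne0\}.
\]
This set is non-empty by Lemma \ref{lem:c}(4). We view its elements as maps $\bw:K\to\Lambda$.

\begin{lemma}\label{lem:clique}
Every $\bw\in W_K$ is injective, and $\bw(K)$ is a clique. Hence $P_\bw=\prod_{v\in K}P_{v\bw(v)}$ is a projection. Let $F=F^\circ$ be a finite subgraph containing $K$, let $e$ be small, and let $\cH$ be as in Proposition \ref{prop:untwist}. Then $e_KP_\bw\cH$ is generated by its invariant vectors as a right $N_{\Link(\bw(K))}$-module, and
\begin{equation}\label{eq:full}
[(e_KP_\bw\cH)M]=e_K\prod_{v\in K}(c_{v\bw(v)})_v\,\cH.
\end{equation}
\end{lemma}

\begin{proof}
Write $K=\{v_1,\dots,v_n\}$, $w_k=\bw(v_k)$ and $T_k=\Link(\{w_1,\dots,w_k\})$. Assume first that $ec_{v_kw_k}\ne0$ for all $k$. Small projections with this property exist. Put $\cH_0=\cH$ and $\cH_k=e_{v_k}P_{v_kw_k}\cH_{k-1}$. We show by induction that $w_k\in T_{k-1}$, that $\cH_k$ is a non-zero $e$-covariant $M_{\{v_{k+1},\dots,v_n\}}$-$N_{T_k}$-bimodule, and that
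\begin{equation}\label{eq:step}
[\cH_kN_{T_{k-1}}]=(ec_{v_kw_k})_{v_k}\cH_{k-1}.
\end{equation}

Apply Proposition \ref{prop:key} to $\cH_{k-1}$ and $v_k$, and multiply the resulting identity by $(c_{v_kw_k})_{v_k}$. Its left hand side becomes $(ec_{v_kw_k})_{v_k}\cH_{k-1}$. This is non-zero, because the factor $M_{v_k}$ acts faithfully on $\cH_{k-1}$. On its right hand side, all terms with $w\ne w_k$ vanish by \eqref{eq:range} and Lemma \ref{lem:c}(2). So $w_k\in T_{k-1}$, \eqref{eq:step} holds, and $\cH_k\ne0$. Lemma \ref{lem:descent} completes the induction.

This proves the assertions about $\bw$. We have $\cH_n=e_KP_\bw\cH$, and iterating \eqref{eq:step} gives \eqref{eq:full}. Finally, if $ec_{v_kw_k}=0$ for some $k$, all the spaces in the statement are zero.
\end{proof}

\begin{theorem}\label{thm:vertex}
Let $\Gamma,\Lambda$ be non-empty graphs without universal vertices and without infinite cliques. Let $\theta:M_\Gamma\to N_\Lambda$ be a compatible isomorphism. Then there is a graph isomorphism $\alpha:\Gamma\to\Lambda$ with the following properties.
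\begin{enumerate}
\item For every maximal clique $K\subseteq\Gamma$, some inner perturbation $\theta_K$ of $\theta$ satisfies $\theta_K(M_K)=N_{\alpha(K)}$, $\theta_K(f_v)=f_{\alpha(v)}$ for $v\in K$ and $f\in\cA$, and $\theta_K\beta_g=\beta'_g\theta_K$ for $g\in\G$.
\item For every $v\in\Gamma$ there is an isomorphism $M_v\to N_{\alpha(v)}$ that maps $f_v$ to $f_{\alpha(v)}$ for all $f\in\cA$.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the identification $M_\Gamma=N_\Lambda$. Fix a maximal clique $K$ and a finite $F=F^\circ$ containing it. Then $\Link(F)=\varnothing$, so $\cB=B(H)$.

\emph{Step 1: $\bw(K)$ is a maximal clique for every $\bw\in W_K$.} Suppose that $w'\in\Link(\bw(K))$. By Lemma \ref{lem:c}(4) there is a $v'$ with $c_{v'w'}\ne0$. Apply Lemma \ref{lem:clique}, with the graphs exchanged, to the clique $\bw(K)\cup\{w'\}$. It gives $v'\in\Link(K)$, a contradiction.

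\emph{Step 2: $V_g$ is scalar on the intertwiners.} The projections $P_\bw$, $\bw\in W_K$, are mutually orthogonal by \eqref{eq:range} and Lemma \ref{lem:c}(2). They are non-zero by \eqref{eq:full}. Let $P$ be their sum, which commutes with $A_K$. By Step 1 and Lemma \ref{lem:clique}, for every small $e$ the space $e_KP\cH$ consists of invariant vectors. Hence
\begin{equation}\label{eq:local}
\gamma_g(T)=T\qquad\text{for }g\in\G_e\text{ and }T\in e_KP\cB Pe_K.
\end{equation}

Partition $1\in\cA$ into projections $p^1,\dots,p^m$ of measure less than $\delta/(2|K|+1)$. A \emph{box} is a projection of the form $\prod_{v\in K}p^{j(v)}_v$. The boxes have sum $1$. Given an index $i$ and two boxes $b,b'$, let $e$ be the supremum of $p^i$ and of the $p^j$ that occur in $b$ or $b'$. Then $e$ is small and $b,b'\le e_K$. By \eqref{eq:local}, $\G_{p^i}$ fixes $bP\cB Pb'$ pointwise. Summing over $b$ and $b'$, it fixes $P\cB P$ pointwise.

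The groups $\G_{p^i}$ generate $\G$. So every $\gamma_g$ extends to $\cB=B(H)$ and fixes $PB(H)P$ pointwise. For $g\in D$ we have $\gamma_g=\Ad(V_g)$, so $V_g$ acts on $PH$ as a scalar $\lambda_g\in\mathbb T$.

\emph{Step 3: construction of $\alpha$.} Put $I_\bw=\bigcap_{v\in K}I(v,\bw(v))$. Iterating the argument for \eqref{eq:range} gives $P_\bw H=[I_\bw\xi_\psi]$, so $I_\bw\ne0$. By Step 2 and \eqref{eq:V}, $\beta'_g(z)=\lambda_gu_g^*z$ for $z\in I_\bw$ and $g\in D$. Hence, for $\bw,\bw'\in W_K$,
\begin{equation}\label{eq:equiv}
\beta'_g(z^*xz')=z^*\beta_g(x)z',\qquad z\in I_\bw,\ z'\in I_{\bw'},\ x\in M.
\end{equation}
This holds for $g\in D$, and by continuity for all $g\in\G$. If $x\in M_K$, then $\beta_g(x)=g_Kxg_K^*$, and the right hand side equals $g_{\bw(K)}(z^*xz')g_{\bw'(K)}^*$. By Lemma \ref{lem:twisted},
\begin{equation}\label{eq:into}
z^*M_Kz'\subseteq N_{\bw(K)},\qquad\text{and }z^*M_Kz'=0\text{ unless }\bw(K)=\bw'(K).
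\end{equation}

By Lemma \ref{lem:comm}, $A_K'\cap M\subseteq M_K$, so $A_K$ is a masa in $M$. Therefore $zz^*$ and $z'z'^*$ lie in $A_K$. As $M_K$ is a factor, $z^*M_Kz'\neq0$ whenever $z,z'\ne0$. So all elements of $W_K$ have the same image. They are injective and $W_K$ is a product set, so $W_K$ is a singleton: changing a single coordinate would change the image.

Every vertex $v$ lies in a maximal clique. So there is exactly one $\alpha(v)\in\Lambda$ with $c_{v\alpha(v)}\ne0$. By symmetry $\alpha$ is a bijection, and by Lemma \ref{lem:clique} it is a graph isomorphism. Lemma \ref{lem:c}(4) gives $c_{v\alpha(v)}=c_v=c_{\alpha(v)}$.

\emph{Step 4: proof of (1).} Let $\bw=\alpha|_K$ and $L=\alpha(K)$. We have $I_\bw I_\bw^*\subseteq A_K$ and $I_\bw^*I_\bw\subseteq B_L$. Let $q\in A_K$ be the left support of $I_\bw$. Then $(1-q)P_\bw=0$, so \eqref{eq:full} gives $(1-q)e_K=0$ for every small $e$. Thus $q$ dominates every box, and $q=1$. By symmetry the right support of $I_\bw$ is $1$.

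Choose partial isometries $z_i\in I_\bw$ with $\sum_iz_iz_i^*=1$. For $i\ne j$, commutativity of $A_K$ gives
\[
z_iz_j^*=(z_iz_i^*)(z_iz_j^*)(z_jz_j^*)=0.
\]
So $z=\sum_iz_i\in I_\bw$ satisfies $zz^*=1$. Then $I_\bw\subseteq zB_L$, and since $z^*z$ lies in the abelian algebra $B_L$, it dominates the right support of $I_\bw$. Hence $z$ is unitary. By \eqref{eq:into} and its symmetric version, $z^*M_Kz=N_L$. Together with \eqref{eq:equiv}, this shows that $\theta_K=\Ad(z^*)$ has the required properties.

\emph{Step 5: proof of (2).} Choose a maximal clique $K\ni v$, and let $L=\alpha(K)$ and $w=\alpha(v)$. Take the relative commutant of $A_{K\setminus\{v\}}$ in $M_K$. We see that $\theta_K$ restricts to an isomorphism
\[
M_v\barotimes A_{K\setminus\{v\}}\to N_w\barotimes B_{L\setminus\{w\}}
\]
that maps $f_v\otimes1$ to $f_w\otimes1$. Disintegration over the centers \cite[Section IV.8]{Ta} gives a measurable field of isomorphisms $M_v\to N_w$. Almost every one of them maps $f_v$ to $f_w$ for all $f$ in a countable generating subset of $\cA$, and hence for all $f\in\cA$.
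\end{proof}

\subsection{Classification results}
By Proposition \ref{prop:generic}, the hypotheses on the states in the next three corollaries hold generically.

\begin{corollary}\label{cor:graph}
Let $\phi$ be a Kronecker state on a II$_1$-factor $P$, and let $\Gamma,\Lambda$ be arbitrary countable graphs. If $P_\Gamma^\phi\simeq P_\Lambda^\phi$, then $\Gamma^\circ\simeq\Lambda^\circ$. In particular, for graphs without universal vertices, $P_\Gamma^\phi\simeq P_\Lambda^\phi$ if and only if $\Gamma\simeq\Lambda$.
\end{corollary}

\begin{proof}
Let $\mu$ be the distribution of the density of $\phi$. The markings of Example \ref{ex:modular} are faithful, and every isomorphism is compatible. Apply Theorem \ref{thm:graph}.
\end{proof}

\begin{example}
Corollary \ref{cor:graph} separates $K_{3,3}$ from $K_{2,5}$. It separates a finite graph without universal vertices from any graph obtained from it by doubling a vertex. It also applies to the Rado graph, in which every finite set of vertices has a common neighbor.
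\end{example}

\begin{corollary}\label{cor:R}
Let $\phi$ be a Kronecker state on $R$, and let $\Gamma,\Lambda$ be non-empty locally finite graphs. Then $R^\phi_\Gamma\simeq R^\phi_\Lambda$ if and only if $\Gamma^\circ\simeq\Lambda^\circ$ and either both graphs have a universal vertex or neither has.
\end{corollary}

\begin{proof}
A locally finite graph $\Gamma$ with a universal vertex is finite, and $R_\Gamma^\phi\simeq R^\phi_{\Gamma^\circ}\barotimes R$. This proves sufficiency.

For necessity, Corollary \ref{cor:graph} gives $\Gamma^\circ\simeq\Lambda^\circ$. Suppose that $\Gamma$ has a universal vertex and $\Lambda$ has none. Then $\Lambda=\Lambda^\circ$ is finite, and $R_\Lambda^\phi$ has $R$ as a tensor factor. Take a weakly null central sequence of unitaries $u_n$ in this copy of $R$. Then $u_n^*au_n\to a$ strongly for all $a\in R^\phi_\Lambda$. By Lemma \ref{lem:gap} with $F=\Lambda$, the unit vectors $u_n\xi_\psi$ approach $\mathbb C\xi_\psi$. This contradicts $u_n\to0$ weakly.
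\end{proof}

\begin{corollary}\label{cor:labels}
Let $\Gamma,\Lambda$ be non-empty graphs without universal vertices and without infinite cliques, and let $\mu$ be a Kronecker measure. Let $(M_v,\varphi_v)_{v\in\Gamma}$ and $(N_w,\psi_w)_{w\in\Lambda}$ be arbitrary II$_1$-factors with $\mu$-admissible states. The following are equivalent.
\begin{enumerate}
\item $M_\Gamma\simeq N_\Lambda$.
\item There is a graph isomorphism $\alpha:\Gamma\to\Lambda$ such that $(M_v,\varphi_v)\simeq(N_{\alpha(v)},\psi_{\alpha(v)})$ for all $v\in\Gamma$.
\end{enumerate}
Moreover, every isomorphism $M_\Gamma\to N_\Lambda$ preserves the graph product states after an inner perturbation.
\end{corollary}

\begin{proof}
That (2) implies (1) is clear. Conversely, every isomorphism is compatible for the markings of Example \ref{ex:modular}. The isomorphism in Theorem \ref{thm:vertex}(2) preserves the traces and maps the density of $\varphi_v$ to that of $\psi_{\alpha(v)}$. So it preserves the states. Finally, $\theta_K$ intertwines the two modular groups. Two faithful normal states on a factor with the same modular group are equal, so $\psi\circ\theta_K=\varphi$.
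\end{proof}

We end with the tracial graph products $R_\Gamma$. Consider the unitaries $u\in R$ that generate a masa $A$ and whose powers are dense in the unitary group of $A$. They form a comeager subset of the unitary group of $R$. This follows as in Proposition \ref{prop:generic}, now approximating by unitaries with finitely many eigenvalues $e^{2\pi it_j}$ such that $1$ and the $t_j$ are rationally independent.

\begin{corollary}\label{cor:trace}
Fix such a unitary $u$. For a countable graph $\Gamma$, let $\beta_\Gamma$ be the automorphism of $R_\Gamma$ that equals $\Ad(u)$ on each vertex algebra. If some isomorphism $R_\Gamma\to R_\Lambda$ carries $\beta_\Gamma$ to $\beta_\Lambda$ modulo inner automorphisms, then $\Gamma^\circ\simeq\Lambda^\circ$.
\end{corollary}

\begin{proof}
Take $\cA=A$, and mark each copy of $(R,\tau)$ by the inclusion. The subgroup $D$ contains $u$, so it is dense. Apply Theorem \ref{thm:graph}.
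\end{proof}

\end{document}
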